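# Continuity of Functional Transducers: An Elementary Proof of Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadilhac, Carton and Paperman proved that, for nine classical varieties of regular languages, one can decide whether a rational function preserves the variety by inverse image. We give a short proof of their whole theorem that uses neither profinite words nor normal forms of transducers. For groups, the main step is to take the join of two congruences. The five aperiodic varieties are treated together, by one three-part test on pumped outputs. In every case, the algorithm checks the domain and then looks for a mismatch in finitely many rational relations.

## 1. Introduction

Automata, circuits and formulas are usually built by composition, so it is useful to know which functions can be placed in front of a language without taking it out of its class. A partial function $f\colon A^*\to B^*$ is *$\mathcal V$-continuous*, for a class of languages $\mathcal V$, if $f^{-1}(L)\in\mathcal V$ whenever $L\subseteq B^*$ is in $\mathcal V$. A condition of this kind characterizes, for example, the subsequential functions computable in $\mathrm{AC}^0$ [6].

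For rational functions, Reutenauer and Schützenberger [17] settled the case of group languages: continuity amounts to being computable by a transducer whose transition monoid is a group. For other varieties, continuity can differ from such structural conditions, which are studied in [9]. Building on the topological framework of Pin and Silva [16], Cadilhac, Carton and Paperman obtained the following result.

**Theorem 1.1** ([5, Theorem 1.3]). *For each $\mathcal V\in\{\mathbf J,\mathbf R,\mathbf L,\mathbf{DA},\mathbf A,\mathbf{Com},\mathbf{Ab},\mathbf G_{\rm sol},\mathbf G\}$, there is an algorithm that takes an unambiguous transducer and decides whether the function it computes is $\mathcal V$-continuous.*

Theirs is the only earlier proof of the full statement that we know. It extends transducers to profinite words and studies their "equalizer sets". For groups, it transforms the transducer through a series of normal forms. For $\mathbf A$, it analyzes conjugate primitive words and gives an algorithm that searches for a common period. For $\mathbf J$, $\mathbf R$, $\mathbf L$ and $\mathbf{DA}$, it gives separate criteria and omits their proofs.

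We prove all nine cases without using any result of [5]. Three observations replace the steps above.

- **One test suffices** (Section 3.1). All our conditions on outputs reduce to asking whether a rational relation contains two words with different letters at the same position. No period has to be found.
- **Groups need no normal form** (Sections 3.2 and 4.1). An identity between four outputs holds trivially for the transition congruence of the transducer, and trivially for a group congruence supplied by continuity. The identity is transitive, so it holds for their join. This gives a criterion on the transducer as it is given.
- **Pumped outputs are easy to compare** (Sections 3.3 and 4.2). It is enough to compare their beginnings, their ends, and what remains when the pumped region is replaced by its alphabet. One lemma covers the five aperiodic varieties.

Several ideas are borrowed. From [5] we take the form of the equations, the use of the free group, the treatment of $\mathbf{Com}$, and the plan of following both sides of an equation along looping paths. In particular, our Pattern Lemma is a finite-word counterpart of their Preservation Lemma. Delays in the free group are a standard tool for transducers [3], as is the wreath product [8]. The mismatch test is classical [11, 10], and it also serves to decide topological continuity on infinite words [7]. Lemma 4.3 treats directly a very small part of the word problem for $\omega$-terms, which is solved in general in [1, 2, 13, 14].

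## 2. Preliminaries

Alphabets are finite and nonempty, and $1$ is the empty word. We write $\mathrm{alph}(w)$ for the set of letters of $w$, and $|w|_c$ for the number of occurrences of $c$ in $w$. *Subwords* are scattered subwords. Two words are *prefix-comparable* if one is a prefix of the other, and *suffix-comparable* if one is a suffix of the other. We view $B^*$ inside the free group $F(B)$.

**Transducers.** Throughout, $\tau$ is an unambiguous transducer from $A^*$ to $B^*$. That is, $\tau$ is a finite automaton over $A$, with state set $Q$, in which each word has at most one accepting path. Its transitions, initial states and final states carry output words. The output along the accepting path of $w$ is $\tau(w)$, and the set of accepted words is $\mathrm{dom}\,\tau$. The *transition morphism* $\eta$ sends $w$ to the relation $\{(p,q)\mid w\text{ labels a path from }p\text{ to }q\}$. It recognizes $\mathrm{dom}\,\tau$.

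**Varieties.** Let $\varphi$ be a morphism from a free monoid onto a finite monoid, and write $m^\omega$ for the idempotent power of an element $m$. For the five *aperiodic* varieties, $\varphi$ is a *$\mathcal V$-morphism* if the equation below holds for all words $x$ and all $y,z\in\mathrm{alph}(x)^*$, where $e=\varphi(x)^\omega$:

| $\mathbf J$ | $\mathbf R$ | $\mathbf L$ | $\mathbf{DA}$ | $\mathbf A$ |
|---|---|---|---|---|
| $\varphi(y)\,e\,\varphi(z)=e$ | $e\,\varphi(z)=e$ | $\varphi(y)\,e=e$ | $e\,\varphi(y)\,e=e$ | $e\,\varphi(x)=e$ |

For $\mathbf{Com}$, $\mathbf{Ab}$, $\mathbf G_{\rm sol}$ and $\mathbf G$, we require instead that the image of $\varphi$ be, respectively, commutative, an abelian group, a solvable group, and a group.

A language is in $\mathcal V$ if some $\mathcal V$-morphism recognizes it. Equivalently, it is regular and its syntactic morphism is a $\mathcal V$-morphism, which is decidable. We have $\mathbf J=\mathbf R\cap\mathbf L$, $\ \mathbf R,\mathbf L\subseteq\mathbf{DA}\subseteq\mathbf A$, and $\mathbf{Ab}=\mathbf{Com}\cap\mathbf G$. For each word $w$, the language of words having $w$ as a subword is in $\mathbf J$, the language $wB^*$ is in $\mathbf R$, and $B^*w$ is in $\mathbf L$.

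**Classical facts.** We use four textbook results.

- **(F1)** Rational relations are effectively closed under composition, inverse, reversal and restriction to regular languages, and they map regular languages effectively to regular languages [4]. In particular, if $f,g$ are rational functions and $K$ is regular, then $\{(f(w),g(w))\mid w\in K\cap\mathrm{dom}\,f\cap\mathrm{dom}\,g\}$ is effectively rational.
- **(F2)** The set of pairs of lengths of a rational relation is effectively semilinear [15]. Hence one can decide whether the relation contains a pair of words of equal length.
- **(F3)** For each prime $p$, two distinct elements of $F(B)$ have distinct images in some finite $p$-group [18, 6.1.9].
- **(F4)** Two words that commute are powers of a common word [12, Section 1.3].

## 3. Continuity: The finite-word approach

### 3.1. The Mismatch Lemma: Testing a rational relation

**Lemma 3.1** (Mismatch Lemma). *Given a rational relation $S\subseteq B^*\times B^*$, each of the following is decidable:*

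1. *$u$ and $v$ are prefix-comparable for all $(u,v)\in S$;*
2. *$u$ and $v$ are suffix-comparable for all $(u,v)\in S$;*
3. *$u=v$ for all $(u,v)\in S$;*
4. *the element $uv^{-1}$ of $F(B)$ is the same for all $(u,v)\in S$.*

*Proof.* For letters $b\ne c$, the relation $\{(u,v)\mid (ubu',vcv')\in S\text{ for some }u',v'\}$ is rational by (F1). Property (1) fails exactly when one of these relations contains a pair of words of equal length, so (F2) applies. Property (2) reduces to (1) by reversal. Property (3) reduces to (1) by appending a fresh end marker to both components.

For (4), assume $S\neq\emptyset$. The reduced form of $uv^{-1}$ is $u_0v_0^{-1}$, where $u_0,v_0$ are obtained by deleting the longest common suffix of $u$ and $v$. Compute $(u_0,v_0)$ from any one pair of $S$. Then (4) says that every pair of $S$ has the form $(u_0w,v_0w)$. So we check that the two projections of $S$ lie in $u_0B^*$ and $v_0B^*$, erase these prefixes, and apply (3). ∎

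### 3.2. The Delay Lemma: Joining two congruences

Here $\mathcal V$ is $\mathbf G_{\rm sol}$ or $\mathbf G$, and a *$\mathcal V$-group* is accordingly a finite solvable group or a finite group.

Consider the congruences on $A^*$ that contain the kernel of $\eta$ and whose quotient is a $\mathcal V$-group. There are finitely many, and they can be listed from the transition monoid. They include the universal congruence and are closed under intersection. Let $\sim$ be the least of them, and let $\theta\colon A^*\to G$ be its quotient morphism. Thus $G$ is the largest quotient of the transition monoid that is a $\mathcal V$-group.

When $uv$ and $u'v$ are in $\mathrm{dom}\,\tau$, define the *delay*
$$\Delta(u,u';v)=\tau(uv)\,\tau(u'v)^{-1}\in F(B).$$

**Lemma 3.2** (Delay Lemma). *Suppose $\tau$ is $\mathcal V$-continuous. Then $\mathrm{dom}\,\tau$ is a union of $\sim$-classes, and $\Delta(u,u';v)=\Delta(u,u';v')$ whenever $u\sim u'$, $v\sim v'$ and $uv\in\mathrm{dom}\,\tau$.*

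*Proof.* Let $\chi$ be a morphism from $F(B)$ to a $\mathcal V$-group. By continuity, the finitely many languages $\{w\mid\chi(\tau(w))=h\}$ are in $\mathcal V$, so one $\mathcal V$-morphism $\psi$ recognizes them all. Thus $\psi(w)$ determines whether $\tau(w)$ is defined and, if so, the value $\chi(\tau(w))$.

Call two words *neighbors* if they have the same image under $\eta$ or the same image under $\psi$. The transitive closure $\approx$ of this relation is a congruence containing the kernel of $\eta$. Its quotient is a quotient of $\psi(A^*)$, hence a $\mathcal V$-group. Therefore $\sim$ is contained in $\approx$. Both $\eta$ and $\psi$ recognize $\mathrm{dom}\,\tau$, so this language is a union of $\approx$-classes, and hence of $\sim$-classes.

We claim that, for $u\approx u'$, $v\approx v'$ and $uv\in\mathrm{dom}\,\tau$,
$$\chi(\Delta(u,u';v))=\chi(\Delta(u,u';v')).$$
Since $\Delta(u,u'';v)=\Delta(u,u';v)\,\Delta(u',u'';v)$, we may assume that $u,u'$ are neighbors. By transitivity of equality, we may also assume that $v,v'$ are neighbors. There are three cases.

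- If $\psi(u)=\psi(u')$, both sides equal $1$.
- If $\psi(v)=\psi(v')$, the two sides agree factor by factor.
- Otherwise $\eta(u)=\eta(u')$ and $\eta(v)=\eta(v')$. In the accepting path of $uv$, we can replace the part reading $u$ by a path reading $u'$ with the same endpoints, and independently do the same for $v$ and $v'$. So $\tau(uv),\tau(u'v),\tau(uv'),\tau(u'v')$ have the form $\alpha\gamma,\ \alpha'\gamma,\ \alpha\gamma',\ \alpha'\gamma'$. Both delays equal $\alpha\alpha'^{-1}$.

For $u\sim u'$ and $v\sim v'$, the claim thus holds for every $\chi$. Finite $p$-groups are solvable, so (F3) concludes the proof. ∎

### 3.3. The Pattern Lemma: Pumping through a transducer

Here $\mathcal V$ is one of the five aperiodic varieties. A *pattern* is an expression
$$U=u_0[x_1]u_1\cdots[x_k]u_k,$$
where $k\ge0$, the $u_i$ are words, and the $x_i$ are nonempty words. Replacing each *bracket* $[x]$ by $x^n$ gives a word $U(n)$. Replacing it by $x^j[x]x^j$ gives the *unrolled* pattern $U^{+j}$.

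For a $\mathcal V$-morphism $\varphi$, the sequence $\varphi(U(n))$ is eventually constant. Its final value, written $\varphi(U)$, is obtained by evaluating each $[x]$ as $\varphi(x)^\omega$. We write $U\equiv U'$ if $\varphi(U)=\varphi(U')$ for every $\mathcal V$-morphism. In that case, for each $K\in\mathcal V$ and all large $n$, we have $U(n)\in K$ iff $U'(n)\in K$.

Suppose that $U(1)$ has an accepting path that reads each bracketed factor along a cycle. We then define the pattern $\tau(U)$ as the output of this path, with brackets around the nonempty outputs of these cycles. Otherwise $\tau(U)$ is undefined. When it is defined, repeating the cycles gives
$$\tau(U(n))=\tau(U)(n)\qquad\text{and}\qquad\tau(U^{+j})=\tau(U)^{+j}.$$

**Definition 3.3.** The *test pairs* $(U,U')$ of $\mathcal V$ are listed below. Here $s,t\in A^*$, $x\in A^+$, $y,y',z,z'\in\mathrm{alph}(x)^*$, and $r$ is any word with $x\in r^+$.

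| | $\mathbf J$ | $\mathbf R$ | $\mathbf L$ | $\mathbf{DA}$ | $\mathbf A$ |
|---|---|---|---|---|---|
| $U$ | $sy[x]zt$ | $s[x]zt$ | $sy[x]t$ | $s[x]t$ | $s[x]t$ |
| $U'$ | $sy'[x]z't$ | $s[x]z't$ | $sy'[x]t$ | $s[x]y[x]t$ | $s[x]rt$ |

An *output pair* is a pair $(\tau(U),\tau(U'))$, where $(U,U')$ is a test pair and both images are defined.

Every test pair satisfies $U\equiv U'$, by the equation of $\mathcal V$. Moreover, $(U^{+j},U'^{+j})$ is again a test pair: the extra copies of $x$ are absorbed into $s,t,y,y',z,z'$, using $xr=rx$ in the case of $\mathbf A$. Hence *output pairs are closed under unrolling*.

**Lemma 3.4** (Pattern Lemma). *The function $\tau$ is $\mathcal V$-continuous iff $\mathrm{dom}\,\tau\in\mathcal V$ and $X\equiv Y$ for every output pair $(X,Y)$.*

*Proof.* *(Only if.)* First, $\mathrm{dom}\,\tau=\tau^{-1}(B^*)$ is in $\mathcal V$. Let $(X,Y)=(\tau(U),\tau(U'))$ be an output pair and $\varphi$ a $\mathcal V$-morphism. The language $\{w\mid\varphi(\tau(w))=\varphi(X)\}$ is in $\mathcal V$ and contains $U(n)$ for large $n$. It therefore contains $U'(n)$ for large $n$, so $\varphi(Y)=\varphi(X)$.

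*(If.)* Let $L\in\mathcal V$, and let $\sigma$ be the syntactic morphism of the regular language $K=\tau^{-1}(L)$. We check the equation of $\mathcal V$ for $e=\sigma(r)^\omega$, where $r$ is any nonempty word; for the empty word it is trivial. Choose $x\in r^+$ such that $\sigma(x)$ and $\eta(x)$ are idempotent, so that $\sigma(x)=e$. Since $s,t$ are arbitrary in test pairs, it suffices to prove
$$U(1)\in K\iff U'(1)\in K$$
for every test pair built on $x$.

By idempotency, membership of $U(n)$ in $K$ and in $\mathrm{dom}\,\tau$ does not depend on $n\ge1$, and likewise for $U'(n)$. As $U\equiv U'$ and $\mathrm{dom}\,\tau\in\mathcal V$, the words $U(1)$ and $U'(1)$ are both outside the domain or both inside it. In the first case neither is in $K$, so assume the second.

Let $(p,q)\in\eta(x)=\eta(x^{|Q|+2})$. A path from $p$ to $q$ reading $x^{|Q|+2}$ is in the same state $p'$ at two of the $|Q|+1$ boundaries between consecutive copies of $x$. By idempotency, there are paths
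$$p\xrightarrow{x}p'\xrightarrow{x}p'\xrightarrow{x}q.$$
Applying this at each bracket shows that $\tau(U^{+1})$ and $\tau(U'^{+1})$ are defined. They form an output pair, so they are equivalent. Hence $\tau(U(n))\in L$ iff $\tau(U'(n))\in L$ for large $n$, as required. ∎

## 4. Deciding continuity

### 4.1. The group varieties

Let $\mathcal V$ be $\mathbf G_{\rm sol}$ or $\mathbf G$, with $\sim$, $\theta$ and $G$ as in Section 3.2.

**Lemma 4.1.** *The function $\tau$ is $\mathcal V$-continuous iff both of the following hold:*

1. *$\mathrm{dom}\,\tau$ is a union of $\sim$-classes;*
2. *for all words $u\sim u'$ of length at most $|G|$ and every $\sim$-class $C$ with $uC\subseteq\mathrm{dom}\,\tau$, the delay $\Delta(u,u';v)$ is the same for all $v\in C$.*

*Proof.* *(Only if.)* This is the Delay Lemma.

*(If.)* For $k\in G$, let $\overline k$ be a shortest word of $\theta^{-1}(k)$. Its length is less than $|G|$, and $\overline 1$ is empty. Fix $g\in\theta(\mathrm{dom}\,\tau)$. For $k\in G$ and $a\in A$, set
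$$d(k,a)=\Delta\big(\overline k a,\ \overline{k\theta(a)};\ v\big),\qquad\text{where }k\,\theta(a)\,\theta(v)=g.$$
As $G$ is a group, the admissible words $v$ form exactly one $\sim$-class. So $d(k,a)$ is well defined by (1) and (2).

Let $w=a_1\cdots a_n\in\theta^{-1}(g)$. Put $g_i=\theta(a_1\cdots a_i)$ and $w_i=\overline{g_i}\,a_{i+1}\cdots a_n$. Then $w_0=w$, $w_n=\overline g$, and $\tau(w_{i-1})=d(g_{i-1},a_i)\,\tau(w_i)$. Hence
$$\tau(w)=d(g_0,a_1)\cdots d(g_{n-1},a_n)\,\tau(\overline g).\tag{$*$}$$

Now let $L\subseteq B^*$ be recognized by a morphism $\chi$ onto a $\mathcal V$-group $H$, and extend $\chi$ to $F(B)$. The wreath product $H\wr G$ is the set $H^G\times G$ with multiplication
$$(f,k)(f',k')=\big(j\mapsto f(j)f'(jk),\ kk'\big).$$
It is an extension of $H^G$ by $G$, so it is a $\mathcal V$-group. Consider the morphism from $A^*$ to $H\wr G$ given by
$$a\mapsto\big(k\mapsto\chi(d(k,a)),\ \theta(a)\big).$$
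If it sends $w$ to $(f,g)$, then $(*)$ gives $\chi(\tau(w))=f(1)\,\chi(\tau(\overline g))$. It therefore recognizes $\tau^{-1}(L)\cap\theta^{-1}(g)$. Taking the union over $g$ shows that $\tau^{-1}(L)\in\mathcal V$. ∎

**Theorem 4.2.** *Continuity is decidable for $\mathbf G_{\rm sol}$ and $\mathbf G$.*

*Proof.* Compute $\theta$. Condition (1) of Lemma 4.1 concerns only regular languages. Condition (2) is property (4) of the Mismatch Lemma for the finitely many rational relations $\{(\tau(uv),\tau(u'v))\mid v\in C\}$. ∎

### 4.2. The aperiodic varieties

Let $\mathcal V\in\{\mathbf J,\mathbf R,\mathbf L,\mathbf{DA},\mathbf A\}$. We attach three words to a pattern $X$ over $B$. Its *head* is the part before its first bracket, and its *tail* is the part after its last bracket. Both are $X$ itself if there is no bracket.

Let $D$ be the set of letters that occur inside the brackets of $X$. Cutting at the other letters gives
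$$X=X_0b_1X_1\cdots b_\ell X_\ell,$$
where $b_i\in B\setminus D$ and the *blocks* $X_i$ are possibly empty patterns over $D$. The *skeleton* of $X$ is obtained by replacing each block that contains a bracket by $D$, regarded as a fresh letter. For example, $acb[ab]ac$ has head $acb$, tail $ac$, and skeleton $ac\{a,b\}c$.

**Lemma 4.3.** *All output pairs $(X,Y)$ satisfy $X\equiv Y$ iff all output pairs $(X,Y)$ satisfy the following:*

1. *$X$ and $Y$ have the same skeleton;*
2. *if $\mathcal V\in\{\mathbf R,\mathbf{DA},\mathbf A\}$, their heads are prefix-comparable;*
3. *if $\mathcal V\in\{\mathbf L,\mathbf{DA},\mathbf A\}$, their tails are suffix-comparable.*

*Proof.* *(Only if.)* Suppose $X\equiv Y$. If $\mathbf R\subseteq\mathcal V$, every language $wB^*$ is in $\mathcal V$. So for large $n$, the word $Y(n)$ starts with the head of $X$, as well as with the head of $Y$. This gives (2), and (3) is symmetric.

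For (1), recall that having a given subword is a property in $\mathbf J\subseteq\mathcal V$. Since $X(n)$ is a subword of $X(n')$ for $n'\ge n$, it is a subword of $Y(n')$ for large $n'$. The same holds with $X$ and $Y$ exchanged. The bracketed letters are those whose number of occurrences is unbounded, so they form the same set $D$ in both patterns. The remaining letters then form the same sequence $b_1\cdots b_\ell$ in both.

An embedding of $X(n)$ into $Y(n')$ must match these $\ell$ letters in order. It therefore embeds each $X_i(n)$ into $Y_i(n')$, and the same holds with $X$ and $Y$ exchanged. Thus $X_i$ contains a bracket iff $Y_i$ does, and $X_i=Y_i$ when neither does. This is (1).

*(If.)* Let $(X,Y)$ be an output pair. By Definition 3.3, $X$ has at most one bracket, and so does $Y$ unless $\mathcal V=\mathbf{DA}$. If $X$ has none, then $X=Y$ by (1). Otherwise the common skeleton is $\lambda D\rho$ with $\lambda,\rho\in B^*$. Hence
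$$X=\lambda X'\rho,\qquad Y=\lambda Y'\rho,$$
where $X'$ and $Y'$ are patterns over $D$, each having $D$ as its set of bracketed letters. Write $X'=\alpha[\beta]\gamma$, and let $\alpha'[\beta']$ be the part of $Y'$ up to and including its first bracket. Fix a $\mathcal V$-morphism $\varphi$ and put $e=\varphi(\beta)^\omega$. It suffices to show that
$$\varphi(Y')=\varphi(\alpha)\,e\,\varphi(\gamma).$$

When (2) applies, we use it on all the unrolled pairs $(X^{+j},Y^{+j})$. It says that $\alpha\beta^j$ and $\alpha'\beta'^j$ are prefix-comparable for every $j$, so the infinite words $\alpha\beta^\infty$ and $\alpha'\beta'^\infty$ are equal. In particular, for each $k$, the word $Y'(n)$ starts with $\alpha\beta^k$ once $n$ is large. Symmetrically, when (3) applies, $Y'(n)$ ends with $\beta^k\gamma$ once $n$ is large. Below, we take $k$ large enough that $\varphi(\beta^k)=e$, and then take $n$ large.

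- **Case $\mathbf J$.** The equation gives $\varphi(\alpha)e\varphi(\gamma)=e$ and $\varphi(Y')=e'$, where $e'=\varphi(\beta')^\omega$. As $\mathrm{alph}(\beta)=\mathrm{alph}(\beta')=D$, it also gives $e=ee'=e'$.
- **Cases $\mathbf R$ and $\mathbf L$.** For $\mathbf R$, we have $Y'(n)=\alpha\beta^kw$ with $w\in D^*$, and $e\varphi(w)=e=e\varphi(\gamma)$. The case of $\mathbf L$ is symmetric.
- **Case $\mathbf{DA}$.** We have $Y'(n)=\alpha\beta^kw\beta^k\gamma$ with $w\in D^*$, and $e\varphi(w)e=e$.
- **Case $\mathbf A$.** Here $Y'=\alpha'[\beta']\gamma'$, and we also take $k>|\gamma'|$. Again $Y'(n)=\alpha\beta^kw\beta^k\gamma$. By the choice of $k$, the word $\alpha\beta^kw\beta$ is a prefix of $\alpha'\beta'^n$, and hence of $\alpha\beta^\infty$. So $w\beta$ is a prefix of $\beta^\infty$. Then so is $\beta w$, and therefore $w\beta=\beta w$. By (F4), $w$ and $\beta$ are powers of one word $v$. Thus $e=\varphi(v)^\omega$, and the equation gives $e\varphi(w)e=e$. ∎

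**Example 4.4.** Following [5], let a two-state transducer send $a^n$ to the prefix of length $n$ of $(ab)^\infty$. Every pattern in an output pair has skeleton $\{a,b\}$, and its head is a prefix of $(ab)^\infty$. So the function is continuous for $\mathbf J$ and $\mathbf R$. For $\mathbf L$, the test pair $([aa]a,\ a[aa]a)$ has output pair $([ab]a,\ a[ba]b)$. The tails $a$ and $b$ are not suffix-comparable, so the function is not $\mathbf L$-continuous.

**Theorem 4.5.** *Continuity is decidable for $\mathbf J$, $\mathbf R$, $\mathbf L$, $\mathbf{DA}$ and $\mathbf A$.*

*Proof.* By the Pattern Lemma, we must check that $\mathrm{dom}\,\tau\in\mathcal V$, which is decidable, and check the conditions of Lemma 4.3. By the Mismatch Lemma, it is enough to show that the pairs of skeletons, of heads, and of tails of output pairs form three effectively rational relations.

The *outline* of a pattern is the word obtained by replacing each bracket $[\beta]$ by the fresh letter $\mathrm{alph}(\beta)$. The head, tail and skeleton are rational functions of the outline. For the skeleton, a transducer guesses $D$ and which blocks contain a fresh letter, and verifies its guesses as it reads. By (F1), it remains to show that the pairs of outlines of output pairs form an effectively rational relation.

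The *profile* $\kappa(x)$ of a word $x$ consists of $\mathrm{alph}(x)$ together with the set of triples $(p,\mathrm{alph}(v),q)$ such that some path from $p$ to $q$ reads $x$ and writes $v$. The profile of a product is computable from those of its factors, so $\kappa$ is a morphism onto a computable finite monoid. Taking a finite union, we may restrict attention to the test pairs in which $x$ has a fixed profile $\kappa_0$.

Encode such a pair by the word $s\#y\#y'\#z\#z'\#r\#t$, omitting the parameters that $\mathcal V$ does not use. The word $x$ is not part of the code. The codes form a regular language, since there are only two constraints: $y,y',z,z'$ are over the alphabet recorded in $\kappa_0$, and some positive power of $\kappa(r)$ equals $\kappa_0$.

A transducer can read the code and write the outline of $\tau(U)$, rejecting if $\tau(U)$ is undefined. It simulates $\tau$ on the parameters that occur in $U$ and skips the others. Where $U$ has a bracket and the simulation is in state $p$, it chooses a triple $(p,D,p)$ of $\kappa_0$, stays in $p$, and writes $D$, or nothing if $D=\emptyset$. The same construction works for $U'$, and (F1) finishes the proof. ∎

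### 4.3. The commutative varieties

For $c\in B$, let $\tau_c$ be $\tau$ with every output letter other than $c$ erased.

**Lemma 4.6.**

1. *The function $\tau$ is $\mathbf{Com}$-continuous iff $\mathrm{dom}\,\tau\in\mathbf{Com}$ and $\tau_c(sabt)=\tau_c(sbat)$ for all letters $a,b\in A$, $c\in B$ and all words $s,t$ with $sabt\in\mathrm{dom}\,\tau$.*
2. *It is $\mathbf{Ab}$-continuous iff it is $\mathbf{Com}$-continuous and every $\tau_c$ is $\mathbf G$-continuous.*

*Proof.* Suppose $\tau$ is continuous for $\mathbf{Com}$ or for $\mathbf{Ab}$. The languages $B^*$ and $\{w\mid |w|_c\equiv i\pmod m\}$ lie in both varieties, so their inverse images are in $\mathbf{Com}$. Hence $\mathrm{dom}\,\tau\in\mathbf{Com}$, and $|\tau(sabt)|_c$ and $|\tau(sbat)|_c$ agree modulo every $m$. This is the condition in (1). Conversely, under that condition, the inverse image of a language of $\mathbf{Com}$ is regular and closed under swapping adjacent letters, so it is in $\mathbf{Com}$. This proves (1), and also shows that $\mathbf{Ab}$-continuity implies $\mathbf{Com}$-continuity.

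For a group language $K$, the language $\{w\in B^*\mid c^{|w|_c}\in K\}$ is in $\mathbf{Ab}$, and its inverse image under $\tau$ is $\tau_c^{-1}(K)$. Every language of $\mathbf{Ab}$ over $B$ is a finite union of finite intersections of languages of this form, since membership in it depends only on the letter counts modulo some integer. Thus all the $\tau_c$ are $\mathbf G$-continuous iff $\tau^{-1}$ maps $\mathbf{Ab}$ into $\mathbf G$. As $\mathbf{Ab}=\mathbf{Com}\cap\mathbf G$, this proves (2). ∎

**Theorem 4.7.** *Continuity is decidable for $\mathbf{Com}$ and $\mathbf{Ab}$.*

*Proof.* For fixed $a,b,c$, the words $\tau_c(sabt)$ and $\tau_c(sbat)$ are rational functions of $s\#t$. So (F1) and property (3) of the Mismatch Lemma decide the equalities in Lemma 4.6(1). For $\mathbf{Ab}$, we also apply Theorem 4.2 to each $\tau_c$. ∎

Theorems 4.2, 4.5 and 4.7 together prove Theorem 1.1.

## 5. Discussion

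The proof for groups uses three properties of the variety: membership is decidable, its groups separate the elements of free groups, and it is closed under extension. It therefore applies unchanged to finite $p$-groups, a case also noted in [5].

For nilpotent groups, the Delay Lemma still holds, but the wreath product in Lemma 4.1 need not be nilpotent. That case is not part of Theorem 1.1. It is left open in [5], and we do not settle it here.
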